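\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Eb}{E_{\textup{bulk}}}
\newcommand{\mat}{\partial_t^\bullet}

\begin{document}
\title{A Short Proof of the Sharp Interface Limit for a\\
Navier-Stokes/Allen-Cahn System with Vanishing Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abels, Fischer, and Moser: in two and three space dimensions, the Navier-Stokes/Allen-Cahn system with mobility $m_\eps=m_0\eps^\beta$, $\beta\in(0,2)$, approximates smooth solutions of the two-phase Navier-Stokes equations with surface tension up to an error of order $\eps/\sqrt{m_\eps}+m_\eps$. We obtain this estimate uniformly for $\eps^2\le m_\eps\le1$. The relative entropy is taken with respect to the limit flow itself, and its critical terms are handled by one identity for the capillary stress. To control the stretching of the interface, we test this identity with a truncation of the inverse optimal profile composed with the phase field. No auxiliary free boundary problem and no parametrization of level sets is needed.
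\end{abstract}

\section{Introduction}

In a phase field model for two immiscible fluids the interface is a layer of width $\eps>0$, and a mobility $m_\eps>0$ fixes how fast this layer relaxes. If the model is to approximate an interface that moves with the fluid, the mobility has to meet two competing demands. It must be small, because relaxation moves the layer by $m_\eps$ times its mean curvature. It must not be too small, because the flow stretches the layer and thereby changes its surface tension. Abels, Fischer, and Moser \cite{AFM} proved that both effects are negligible if $m_\eps=m_0\eps^\beta$ with $\beta\in(0,2)$. The aim of this note is an elementary and self-contained proof of their theorem.

Let $\Omega\subseteq\R^d$, $d=2,3$, be a bounded smooth domain. We consider the Navier-Stokes/Allen-Cahn system of Liu and Shen \cite{LiuShen},
\begin{subequations}\label{eq_NSAC}
\begin{alignat}{2}
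\partial_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Delta\ve_\eps+\nabla p_\eps&=-\eps\Div(\nabla\varphi_\eps\otimes\nabla\varphi_\eps)&\quad&\text{in }\Omega\times(0,T_0),\\
\Div\ve_\eps&=0&&\text{in }\Omega\times(0,T_0),\\
\partial_t\varphi_\eps+\ve_\eps\cdot\nabla\varphi_\eps&=-\tfrac{m_\eps}{\eps}H_\eps&&\text{in }\Omega\times(0,T_0),\label{eq_AC}\\
(\ve_\eps,\varphi_\eps)&=(0,-1)&&\text{on }\partial\Omega\times(0,T_0),\label{eq_bc}\\
(\ve_\eps,\varphi_\eps)|_{t=0}&=(\ve_{0,\eps},\varphi_{0,\eps})&&\text{in }\Omega,
\end{alignat}
\end{subequations}
where $H_\eps:=-\eps\Delta\varphi_\eps+\frac1\eps W'(\varphi_\eps)$. As in \cite{AFM}, the potential $W\in C^2(\R)$ is even, vanishes at $\pm1$, and satisfies $W(s)\ge c\min\{|s-1|^2,|s+1|^2\}$ for some $c>0$. We set
\[
\psi(r):=\int_{-1}^r\sqrt{2W(s)}\,ds,\qquad\sigma:=\psi(1),\qquad\psi_\eps:=\psi(\varphi_\eps),\qquad\psi_{0,\eps}:=\psi(\varphi_{0,\eps}).
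\]
The limit problem is the two-phase Navier-Stokes system with surface tension,
\begin{subequations}\label{eq_TP}
\begin{alignat}{2}
\partial_t\ve^\pm+\ve^\pm\cdot\nabla\ve^\pm-\Delta\ve^\pm+\nabla p^\pm=0,\qquad\Div\ve^\pm&=0&\quad&\text{in }\Omega_t^\pm,\label{eq_TP1}\\
\llbracket2D\ve^\pm-p^\pm\mathrm{I}\rrbracket\no_{\Gamma_t}=-\sigma H_{\Gamma_t}\no_{\Gamma_t},\qquad\llbracket\ve^\pm\rrbracket&=0&&\text{on }\Gamma_t,\label{eq_TP2}\\
V_{\Gamma_t}-\no_{\Gamma_t}\cdot\ve^\pm&=0&&\text{on }\Gamma_t,\label{eq_TP3}\\
\ve^-&=0&&\text{on }\partial\Omega,
\end{alignat}
\end{subequations}
for $t\in[0,T_0]$. Here $\Omega$ is the disjoint union of the open sets $\Omega_t^\pm$ and the compact hypersurface $\Gamma_t=\partial\Omega_t^+$, $D\ve^\pm$ is the symmetric gradient, and $\llbracket g^\pm\rrbracket=g^+-g^-$. If $d_\Gamma(\cdot,t)$ denotes the signed distance to $\Gamma_t$, positive in $\Omega_t^+$, then $\no_{\Gamma_t}=\nabla d_\Gamma$, $H_{\Gamma_t}=-\Delta d_\Gamma$, and $V_{\Gamma_t}=-\partial_td_\Gamma$ on $\Gamma_t$. We write $\Gamma$ and $\Omega^\pm$ for the corresponding sets in space-time. A solution is called smooth if $\Gamma_t$ evolves smoothly and $\ve^\pm,p^\pm$ are smooth on $\overline{\Omega^\pm}$. In this case $\ve:=\sum_\pm\ve^\pm\chi_{\Omega^\pm}$ is Lipschitz on $\overline\Omega\times[0,T_0]$. For the existence theory see Pr\"uss and Simonett \cite{PS}.

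For constant mobility, the limit of \eqref{eq_NSAC} contains an additional curvature term in \eqref{eq_TP3}. This case was treated with asymptotic expansions and spectral estimates by Abels and Liu \cite{AL} for Stokes flow, by Abels and Fei \cite{AF}, and by Abels, Fei, Liu, and Moser \cite{AFLM}. Hensel and Liu \cite{HL} treated it with the relative entropy of Fischer, Laux, and Simon \cite{FLS}, which builds on work of Fischer and Hensel \cite{FH}. Liu and Tonegawa \cite{LT} obtained a global Brakke-type limit in two dimensions. For vanishing mobility, Abels, Fei, and Moser \cite{AFeiM} proved convergence to \eqref{eq_TP} if $d=2$ and $\beta=\frac12$, while Abels \cite{A} showed that for $\beta>2$ the convective Allen-Cahn equation in general loses the optimal profile. Jiang, Su, and Xie \cite{JSX} proposed a direct relative entropy comparison with the limit flow, but their argument misses the stretching term, as pointed out in \cite{AFM}. To our knowledge, \cite{AFM} contains the only previous proof for the whole range $\beta\in(0,2)$.

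To state the result, let $\Gamma_t(r):=\{|d_\Gamma(\cdot,t)|<r\}$. Fix $\delta>0$ such that the closures of the sets $\Gamma_t(2\delta)$ lie in $\Omega$ and $d_\Gamma$ is smooth there. Fix a smooth even $\bar\eta\colon\R\to[0,1]$ with support in $[-1,1]$, $\bar\eta(0)=1$, and $\bar\eta(r)\le1-cr^2$ on $[-1,1]$. The normal is extended to $\overline\Omega\times[0,T_0]$ by
\[
\xi:=\bar\eta(d_\Gamma/\delta)\nabla d_\Gamma.
\]

\begin{theorem}[\textbf{Convergence}]\label{th_main}
Let $(\ve^\pm,p^\pm,\Gamma)$ be a smooth solution of \eqref{eq_TP} on $[0,T_0]$, let $C_0>0$, and let $0<\eps^2\le m_\eps\le1$. Let $(\ve_\eps,\varphi_\eps)$ be an energy-dissipating weak solution of \eqref{eq_NSAC} as in Remark~\ref{rem_weak} such that
\begin{equation}\label{eq_prep}
\begin{split}
\int_\Omega\frac12|\ve_{0,\eps}-\ve(\cdot,0)|^2+\frac\eps2|\nabla\varphi_{0,\eps}|^2+\frac1\eps W(\varphi_{0,\eps})-\xi(\cdot,0)\cdot\nabla\psi_{0,\eps}\,dx&\\
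+\int_\Omega|\sigma\chi_{\Omega_0^+}-\psi_{0,\eps}|\min\{|d_\Gamma(\cdot,0)|,1\}\,dx&\le C_0\frac{\eps^2}{m_\eps}.
\end{split}
\end{equation}
Then for a.e.\ $T\in[0,T_0]$
\begin{equation}\label{eq_conv}
\begin{split}
\|(\ve_\eps-\ve)(\cdot,T)\|_{L^2(\Omega)}+\|\sigma\chi_{\Omega_T^+}-\psi_\eps(\cdot,T)\|_{L^1(\Omega)}&\le C\Big(\frac\eps{\sqrt{m_\eps}}+m_\eps\Big),\\
\|\nabla\ve_\eps-\nabla\ve\|_{L^2(0,T_0;L^2(\Omega))}&\le C\Big(\frac\eps{\sqrt{m_\eps}}+m_\eps\Big),
\end{split}
\end{equation}
with $C$ independent of $\eps$, $m_\eps$, and $T$. Moreover, there are initial data with uniformly bounded energy for which the left-hand side of \eqref{eq_prep} is $O(\eps^2)$.
\end{theorem}

If $m_\eps=m_0\eps^\beta$ with $m_0>0$ and $\beta\in(0,2)$, then $\eps^2\le m_\eps\le1$ for small $\eps$. Thus Theorem~\ref{th_main} contains \cite[Theorem~1.1]{AFM}. It gives convergence whenever $\eps^2\ll m_\eps\ll1$, without the logarithm in the condition $m_\eps\gtrsim\eps^2|\log\eps|^3$ that is mentioned in \cite{AFM} as a possible extension.

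\begin{remark}\upshape\label{rem_weak}
We use the notion of solution of \cite[Remark~1.2]{AFM}, which is adapted from \cite[Definition~3]{HL}. The following properties are needed. The data satisfy $\ve_{0,\eps}\in L^2_\sigma(\Omega)$ and $\varphi_{0,\eps}\in H^1(\Omega;[-1,1])$. With $q=2$ for $d=2$ and $q=\frac43$ for $d=3$,
\begin{gather*}
\ve_\eps\in L^\infty(0,T_0;L^2_\sigma(\Omega))\cap L^2(0,T_0;H^1_0(\Omega)^d),\\
\varphi_\eps\in L^2(0,T_0;H^2(\Omega))\cap W^1_q(0,T_0;L^2(\Omega)),\qquad|\varphi_\eps|\le1.
\end{gather*}
Equation \eqref{eq_AC} holds a.e., \eqref{eq_bc} holds in the trace sense, and $\varphi_\eps(\cdot,0)=\varphi_{0,\eps}$. For a.e.\ $T$ and all solenoidal $\eta\in C_0^\infty(\Omega\times[0,T_0))^d$,
\begin{equation}\label{eq_weak}
\Big[\int_\Omega\ve_\eps\cdot\eta\,dx\Big]_0^T=\int_0^T\!\!\int_\Omega\ve_\eps\cdot\partial_t\eta+(\ve_\eps\otimes\ve_\eps-\nabla\ve_\eps+\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps):\nabla\eta\,dx\,dt,
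\end{equation}
and for a.e.\ $T$ the energy inequality holds:\footnote{By \eqref{eq_AC}, the last integrand equals $\frac{\eps}{m_\eps}|\partial_t\varphi_\eps+\ve_\eps\cdot\nabla\varphi_\eps|^2$. The weight $\frac\eps{m_\eps}$ is not displayed in \cite[Remark~1.2]{AFM}, but it is dictated by the equations and is the one used in \cite[Lemma~4.1]{AFM}. We cite \cite{AFM} in its arXiv version.}
\begin{equation}\label{eq_energy}
\Big[\int_\Omega\frac12|\ve_\eps|^2+\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps W(\varphi_\eps)\,dx\Big]_0^T+\int_0^T\!\!\int_\Omega|\nabla\ve_\eps|^2+\frac{m_\eps}\eps H_\eps^2\,dx\,dt\le0.
\end{equation}
\end{remark}

We now describe what is taken from earlier work and what is new. The error functionals and the Gronwall scheme are those of \cite{FLS,HL}. For small mobility, two terms in the evolution of the relative entropy need more than its coercivity.

The first is the \emph{curvature term}. Young's inequality bounds it by $O(m_\eps)$, whereas \eqref{eq_conv} requires $O(m_\eps^2)$. In \cite{AFM} it is removed by adding $m_\eps H_{\Gamma_t}$ to the interface velocity. The resulting free boundary problem is then solved, with bounds uniform in $m_\eps$, by maximal regularity theory \cite[Section~7]{AFM}. We integrate by parts in this term instead and gain the square root of the relative entropy (Lemma~\ref{lem_curv}). The modified flow therefore does not appear, and we make no statement about it.

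The second is the \emph{stretching term}, which is linear in the defect of equipartition. We keep a central idea of \cite[Section~4.2]{AFM}: write the stretching rate as the normal derivative of a function that is small on the diffuse interface, and integrate by parts to bring in the Allen-Cahn dissipation. In \cite[Sections~4.3--4.4]{AFM} this function is constructed and estimated by selecting a level set, approximating it by a $BV$ graph, performing a Lipschitz truncation, and proving decay of the energy away from the graph. We use instead the function $\eps\theta_0^{-1}(\varphi_\eps)$, truncated at height $\sqrt{m_\eps}$, where $\theta_0$ is the optimal profile. Without truncation, this approximate distance is familiar from Evans, Soner, and Souganidis \cite{ESS} and Ilmanen \cite{I}. As it depends on $\varphi_\eps$ alone, the required bounds follow from the chain rule. Its gradient is not bounded, which leaves one cubic error term. That term is controlled by a div-curl estimate and an integration by parts (Lemma~\ref{lem_quartic}).

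Section~\ref{sec_func} introduces the error functionals. In Section~\ref{sec_stab} we state a stability estimate and deduce Theorem~\ref{th_main} from it. The evolution of the two functionals is studied in Sections~\ref{sec_rel} and~\ref{sec_bulk}, and the stability estimate is proved in Section~\ref{sec_proof}.

We close with some notation. The space $L^2_\sigma(\Omega)$ is the $L^2$-closure of the solenoidal fields in $C_0^\infty(\Omega)^d$. From now on $0<\eps^2\le m_\eps\le1$, and we abbreviate
\[
m:=m_\eps,\quad\varphi:=\varphi_\eps,\quad w:=\sqrt{2W(\varphi)},\quad\ue:=\ve_\eps-\ve,\quad\chi:=\chi_{\Omega^+},\quad\mat:=\partial_t+\ve\cdot\nabla.
\]
In particular $\nabla\psi_\eps=w\nabla\varphi$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. Constants $c,C>0$ depend only on $\Omega$, $W$, $T_0$, $\delta$, $\bar\eta$, and the smooth solution, and in \eqref{eq_conv} also on $C_0$. Statements without time integration refer to a fixed time at which $\varphi\in H^2(\Omega)$; in Section~\ref{sec_func}, $\varphi\in H^1(\Omega)$ suffices.

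\section{The Error Functionals and Their Coercivity Properties}\label{sec_func}

The assumptions on $W$ imply $W'(\pm1)=0<W''(\pm1)$. Hence Taylor's formula gives
\begin{equation}\label{eq_psi}
\psi\in C^2([-1,1]),\qquad\psi'\psi''=W',\qquad c(1-s^2)\le\psi'(s)\le C(1-s^2)\quad\text{on }[-1,1].
\end{equation}
The optimal profile $\theta_0\colon\R\to(-1,1)$ solves $\theta_0'=\psi'(\theta_0)$, $\theta_0(0)=0$. By \eqref{eq_psi}, its inverse satisfies
\begin{equation}\label{eq_profile}
\theta_0^{-1}(s)=\int_0^s\frac{dr}{\psi'(r)},\qquad c\operatorname{artanh}|s|\le|\theta_0^{-1}(s)|\le C\operatorname{artanh}|s|.
\end{equation}
We use the smooth truncated distance $\vartheta:=\int_0^{d_\Gamma}\bar\eta(r/\delta)\,dr$. It has the sign of $d_\Gamma$, and
\begin{equation}\label{eq_theta}
\xi=\nabla\vartheta,\qquad c|\vartheta|\le\min\{|d_\Gamma|,1\}\le C|\vartheta|,\qquad c\vartheta^2\le1-|\xi|\le C\vartheta^2.
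\end{equation}

\subsection{Relative Entropy}

We define the energy density, its relative version, and a vector-valued defect by
\[
e:=\frac\eps2|\nabla\varphi|^2+\frac{w^2}{2\eps},\qquad e_\xi:=e-\xi\cdot\nabla\psi_\eps,\qquad Z:=\eps\nabla\varphi-w\xi.
\]
The relative entropy of \cite{FLS,HL} is
\[
\Ec:=\frac12\|\ue\|^2+E,\qquad\text{where }E:=\int_\Omega e_\xi\,dx.
\]

\begin{lemma}[\textbf{Coercivity of the Relative Entropy}]\label{lem_coerc}
Almost everywhere in $\Omega$,
\begin{gather}
2\eps e_\xi=|Z|^2+(1-|\xi|^2)w^2\ge(w-\eps\xi\cdot\nabla\varphi)^2,\label{eq_c1}\\
c\vartheta^2e\le e_\xi\le2e,\qquad\frac{w|Z|}\eps\le2\sqrt{e\,e_\xi},\qquad(1-|\xi|^2)\frac{w|Z|}\eps\le e_\xi.\label{eq_c2}
\end{gather}
For every continuous $G\colon[-1,1]\to[0,\infty)$,
\begin{equation}\label{eq_c3}
\int_\Omega G(\varphi)\,e\,dx\le E\max G+C\int_{-1}^1G(s)\,ds.
\end{equation}
In particular,
\begin{equation}\label{eq_c4}
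\int_\Omega e\,dx\le E+C,\qquad m\int_\Omega\sqrt{e\,e_\xi}\,dx\le C(E+m^2).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares and using $|\xi|\le1$ gives \eqref{eq_c1}. Since $|\nabla\psi_\eps|\le e$, we have $(1-|\xi|)e\le e_\xi\le2e$. Now \eqref{eq_c2} follows from \eqref{eq_theta}, \eqref{eq_c1}, $w^2\le2\eps e$, and Young's inequality. For \eqref{eq_c3}, write $G(\varphi)e=G(\varphi)e_\xi+\xi\cdot\nabla(Q(\varphi))$ with $Q(s):=\int_{-1}^sG\psi'\,dr$ and integrate the last term by parts. Finally, take $G=1$ and use $m\sqrt{e\,e_\xi}\le m^2e+e_\xi$.
\end{proof}

The vector field $\xi$ is transported by the flow up to the stretching rate
\[
f:=\xi\otimes\xi:\nabla\ve.
\]

\begin{lemma}[\textbf{Properties of $\xi$, $\vartheta$, and $f$}]\label{lem_xi}
The function $f$ is Lipschitz on $\overline\Omega\times[0,T_0]$, and $f(\cdot,t)=0$ outside $\Gamma_t(\delta)$. Almost everywhere,
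\begin{equation}\label{eq_xi}
\big|\nabla|\xi|^2\big|+|\mat\vartheta|+|\nabla\mat\vartheta-f\xi|\le C|\vartheta|,\qquad\big|\mat|\xi|^2\big|\le C\vartheta^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ and the quantities to be estimated vanish outside $\Gamma_t(\delta)$ and are smooth up to $\Gamma$ from either side. As $\Div\ve^\pm=0$, both traces of $f$ equal $-\Div_{\Gamma_t}\ve$. Hence $f$ is Lipschitz. By \eqref{eq_TP3} we have $\mat d_\Gamma=0$ on $\Gamma$, so that $|\mat d_\Gamma|\le C|d_\Gamma|$ in $\Gamma_t(\delta)$. Together with $|\xi|=\bar\eta(d_\Gamma/\delta)$ and $\bar\eta'(0)=0$, this gives the bounds for $\nabla|\xi|^2$, $\mat\vartheta$, and $\mat|\xi|^2$. Since $\mat\vartheta=0$ on $\Gamma_t$, both traces of $\nabla\mat\vartheta$ are normal to $\Gamma_t$. Their normal component is $\xi\cdot\nabla\mat\vartheta=\frac12\mat|\xi|^2+f=f$. Thus $\nabla\mat\vartheta-f\xi$ vanishes on $\Gamma$, and the remaining bound follows.
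\end{proof}

\subsection{Bulk Error Functional}

Because $0\le\psi_\eps\le\sigma$, the bulk error
\[
\Eb:=\int_\Omega(\sigma\chi-\psi_\eps)\vartheta\,dx=\int_\Omega|\sigma\chi-\psi_\eps||\vartheta|\,dx
\]
is nonnegative. The next lemma is a variant of estimates in \cite{FLS,HL}.

\begin{lemma}[\textbf{Coercivity of the Bulk Error}]\label{lem_bulk}
For all $g\in H^1(\Omega)$,
\begin{equation}\label{eq_bulk}
\int_\Omega|\sigma\chi-\psi_\eps||g|\,dx\le\Eb+C\|g\|\big(\|g\|+\|\nabla g\|\big).
\end{equation}
In particular, $\|\sigma\chi-\psi_\eps\|_{L^1(\Omega)}^2\le C\Eb$.
\end{lemma}

\begin{proof}
The left-hand side is at most $\Eb+\sigma\int_\Omega(|g|-|\vartheta|)_+\,dx$. Outside $\Gamma_t(\delta)$ we have $|\vartheta|\ge c$ and hence $(|g|-|\vartheta|)_+\le Cg^2$. For a.e.\ $s\in\Gamma_t$, the supremum $M$ of $|g|$ on the segment $\{s+r\no_{\Gamma_t}(s):|r|<\delta\}$ satisfies
\[
\int_{-\delta}^\delta(|g|-|\vartheta|)_+\,dr\le\int_\R(M-c|r|)_+\,dr=\frac{M^2}c\le C\int_{-\delta}^\delta g^2+|g||\nabla g|\,dr.
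\]
Integration over $\Gamma_t$ proves \eqref{eq_bulk}. For the last assertion, take $g$ constant and optimize its value.
\end{proof}

\section{Stability Estimate and Proof of Convergence}\label{sec_stab}

The dissipation associated with the relative entropy is $\|\nabla\ue\|^2+\Dc$, where
\[
\Dc:=\frac m\eps\|\mu\|^2,\qquad\mu:=H_\eps+w\Div\xi.
\]

\begin{theorem}[\textbf{Stability Estimate}]\label{th_stab}
Let $(\ve^\pm,p^\pm,\Gamma)$ be a smooth solution of \eqref{eq_TP} on $[0,T_0]$, let $0<\eps^2\le m\le1$, and let $(\ve_\eps,\varphi_\eps)$ be as in Remark~\ref{rem_weak}. Then for a.e.\ $T\in[0,T_0]$
\[
(\Ec+\Eb)(T)+\frac12\int_0^T\|\nabla\ue\|^2+\Dc\,dt\le C\Big((\Ec+\Eb)(0)+\frac{\eps^2}m+m^2\Big).
\]
\end{theorem}

This is proved in Section~\ref{sec_proof}. We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{th_main}]
By \eqref{eq_prep} and \eqref{eq_theta}, $(\Ec+\Eb)(0)\le CC_0\eps^2/m$. So \eqref{eq_conv} follows from Theorem~\ref{th_stab} and Lemma~\ref{lem_bulk}, where we let $T\to T_0$ for the gradient estimate.

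Well-prepared data are obtained in the usual way, cf.\ \cite{FLS}. Let $t=0$ and fix $\zeta_0\in C_0^\infty(\Omega;[0,1])$ with $\zeta_0=1$ on $N:=\Omega_0^+\cup\Gamma_0(\delta)$. Set
\[
\ve_{0,\eps}:=\ve(\cdot,0),\qquad\varphi_{0,\eps}:=\zeta_0\,\theta_0(\vartheta/\eps)-(1-\zeta_0).
\]
By \eqref{eq_psi} and \eqref{eq_profile}, $1-|\theta_0(r)|+\theta_0'(r)\le C\exp(-c|r|)$. On $\Omega\setminus N$ the function $\vartheta$ is a negative constant, so $e_\xi$ and $\psi_{0,\eps}$ are $O(\exp(-c/\eps))$ there. On $N$ we have $Z=0$. Hence \eqref{eq_c1} and \eqref{eq_theta} yield
\[
\int_Ne_\xi+|\sigma\chi-\psi_{0,\eps}||\vartheta|\,dx\le C\int_N\Big(\frac{\vartheta^2}\eps+|\vartheta|\Big)\exp(-c|\vartheta|/\eps)\,dx\le C\eps^2.
\]
The energy of these data is bounded by \eqref{eq_c4}.
\end{proof}

\section{Evolution of the Relative Entropy}\label{sec_rel}

\subsection{A Stress Identity and the Relative Entropy Inequality}

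We start with a relative form of the classical identity for the Allen-Cahn stress tensor, cf.\ \cite{LM,I}.

\begin{lemma}[\textbf{Stress Identity}]\label{lem_stress}
For all $X\in H^1_0(\Omega)^d$,
\begin{equation}\label{eq_stress}
\int_\Omega\mu\,X\cdot\nabla\varphi\,dx=\int_\Omega\frac w\eps Z\cdot\nabla(X\cdot\xi)+\frac{w^2}{2\eps}X\cdot\nabla|\xi|^2+\Big(\frac{Z\otimes Z}\eps-e_\xi\mathrm I\Big):\nabla X\,dx.
\end{equation}
Consequently, for all $g\in H^1(\Omega)$,
\begin{equation}\label{eq_test}
\Big|\int_\Omega\mu g\,\xi\cdot\nabla\varphi\,dx-\int_\Omega\frac w\eps Z\cdot\nabla g\,dx\Big|\le C\int_\Omega|\nabla g|\,e_\xi+|g|\sqrt{e\,e_\xi}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives
\begin{align}
H_\eps\partial_j\varphi&=\partial_je-\Div(\eps\nabla\varphi\,\partial_j\varphi),\label{eq_classical}\\
w(\Div\xi)\partial_j\varphi&=-\partial_j(\xi\cdot\nabla\psi_\eps)+\Div(w\xi\,\partial_j\varphi)+\partial_j\xi\cdot\nabla\psi_\eps.\notag
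\end{align}
We add these identities and test with $X\in C_0^\infty(\Omega)^d$:
\[
\int_\Omega\mu\,X\cdot\nabla\varphi\,dx=\int_\Omega\nabla\varphi\cdot\big((Z\cdot\nabla)X+w(X\cdot\nabla)\xi\big)-e_\xi\Div X\,dx.
\]
On the right we insert $\nabla\varphi=(Z+w\xi)/\eps$. Since $\nabla\xi$ is symmetric, we have $\xi\cdot(Z\cdot\nabla)X+Z\cdot(X\cdot\nabla)\xi=Z\cdot\nabla(X\cdot\xi)$, and \eqref{eq_stress} follows. It extends to $X\in H^1_0(\Omega)^d$ by density, because $H^1(\Omega)\hookrightarrow L^4(\Omega)$.

For $X=g\xi$, identity \eqref{eq_stress} shows that the difference in \eqref{eq_test} equals
\[
\int_\Omega(|\xi|^2-1)\frac w\eps Z\cdot\nabla g+g\Big(\frac w\eps Z+\frac{w^2}{2\eps}\xi\Big)\cdot\nabla|\xi|^2+\Big(\frac{Z\otimes Z}\eps-e_\xi\mathrm I\Big):\nabla(g\xi)\,dx.
\]
Now use \eqref{eq_c1}, \eqref{eq_c2}, and \eqref{eq_xi}, and note that $|\vartheta|e+e_\xi\le C\sqrt{e\,e_\xi}$ by \eqref{eq_c2}.
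\end{proof}

\begin{lemma}[\textbf{Relative Entropy Inequality}]\label{lem_rel}
For a.e.\ $T\in[0,T_0]$,
\[
\Ec(T)+\int_0^T\|\nabla\ue\|^2+\Dc\,dt\le\Ec(0)+\int_0^TK-S+C\big(\Ec+\Eb+\|\ue\|\|\nabla\ue\|\big)\,dt,
\]
where the curvature term $K$ and the stretching term $S$ are
\[
K:=\frac m\eps\int_\Omega\mu\,w\Div\xi\,dx,\qquad S:=\int_\Omega f\,\frac w\eps Z\cdot\xi\,dx.
\]
\end{lemma}

\begin{proof}
Relations containing $\frac d{dt}$ are understood as integrated over $(0,T)$. We multiply \eqref{eq_TP1} by $\ue$ and use \eqref{eq_TP2} and $\Div\xi=-H_{\Gamma_t}$ on $\Gamma_t$. This gives
\begin{equation}\label{eq_limitweak}
\int_\Omega\ue\cdot\mat\ve+\nabla\ve:\nabla\ue\,dx=\sigma\int_{\Gamma_t}H_{\Gamma_t}\no_{\Gamma_t}\cdot\ue\,d\mathcal H^{d-1}=\int_\Omega\sigma\chi\,\ue\cdot\nabla\Div\xi\,dx.
\end{equation}
Moreover, $\eta=\ve$ is admissible in \eqref{eq_weak} by approximation, since $\ve\in H^1(0,T_0;L^2_\sigma)\cap C([0,T_0];H^1_0)$ and $\ve_\eps,\nabla\varphi\in L^2(0,T_0;L^4)$. With \eqref{eq_classical} and $\int_\Omega\ve\cdot(\ve_\eps\cdot\nabla)\ve\,dx=0$ we obtain
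\[
\frac d{dt}\int_\Omega\ve_\eps\cdot\ve-\frac12|\ve|^2\,dx=\int_\Omega\ue\cdot\mat\ve+\ue\otimes\ue:\nabla\ve-\nabla\ve_\eps:\nabla\ve+H_\eps\ve\cdot\nabla\varphi\,dx.
\]
We subtract this from \eqref{eq_energy} and insert \eqref{eq_limitweak}:
\[
\frac d{dt}\int_\Omega\frac12|\ue|^2+e\,dx+\|\nabla\ue\|^2\le-\int_\Omega\ue\otimes\ue:\nabla\ve+\sigma\chi\,\ue\cdot\nabla\Div\xi+H_\eps\Big(\ve\cdot\nabla\varphi+\frac m\eps H_\eps\Big)dx.
\]
Next, \eqref{eq_AC} and the chain rule give
\begin{equation}\label{eq_psit}
\partial_t\psi_\eps+\ve_\eps\cdot\nabla\psi_\eps=-\frac m\eps wH_\eps.
\end{equation}
Therefore $-\int_\Omega\xi\cdot\nabla\psi_\eps\,dx=\int_\Omega\psi_\eps\Div\xi\,dx$ has the time derivative
\[
-\int_\Omega\partial_t\xi\cdot\nabla\psi_\eps-\psi_\eps\ue\cdot\nabla\Div\xi+w(\Div\xi)\Big(\ve\cdot\nabla\varphi+\frac m\eps H_\eps\Big)dx.
\]
Adding up and using $\frac m\eps\int_\Omega\mu H_\eps\,dx=\Dc-K$, we arrive at
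\begin{equation}\label{eq_relraw}
\begin{split}
\frac d{dt}\Ec+\|\nabla\ue\|^2+\Dc\le K&-\int_\Omega\ue\otimes\ue:\nabla\ve+(\sigma\chi-\psi_\eps)\,\ue\cdot\nabla\Div\xi\,dx\\
&-\int_\Omega\mu\,\ve\cdot\nabla\varphi+\partial_t\xi\cdot\nabla\psi_\eps\,dx.
\end{split}
\end{equation}
By \eqref{eq_bulk} with $g=|\ue|$, the first integral is bounded in modulus by $C(\Ec+\Eb+\|\ue\|\|\nabla\ue\|)$. For the second one we use \eqref{eq_stress} with $X=\ve$ and $\partial_t\xi\cdot\nabla\psi_\eps=\frac w\eps Z\cdot\nabla\partial_t\vartheta+\frac{w^2}{2\eps}\partial_t|\xi|^2$. It then takes the form
\[
\int_\Omega\frac w\eps Z\cdot\nabla\mat\vartheta+\frac{w^2}{2\eps}\mat|\xi|^2+\frac{Z\otimes Z}\eps:\nabla\ve\,dx.
\]
By \eqref{eq_xi}, \eqref{eq_c1}, and \eqref{eq_c2}, this differs from $S$ by at most $C\int_\Omega|\vartheta|\sqrt{e\,e_\xi}+\vartheta^2e+e_\xi\,dx\le CE$.
\end{proof}

\subsection{The Curvature Term}

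\begin{lemma}\label{lem_curv}
We have $|K|\le C\big(E+m^2+\sqrt{\Dc E}\big)$.
\end{lemma}

\begin{proof}
We split
\[
K=m\int_\Omega\mu(\Div\xi)\,\xi\cdot\nabla\varphi\,dx+\frac m\eps\int_\Omega\mu(\Div\xi)(w-\eps\xi\cdot\nabla\varphi)\,dx.
\]
By \eqref{eq_test} with $g=\Div\xi$, \eqref{eq_c2}, and \eqref{eq_c4}, the modulus of the first term is at most $Cm\int_\Omega\sqrt{e\,e_\xi}\,dx\le C(E+m^2)$. By \eqref{eq_c1} and the Cauchy-Schwarz inequality, that of the second is at most $C\sqrt{m\Dc E}$.
\end{proof}

\subsection{Higher Integrability of the Defect}

The dissipation controls one derivative of $Z$. Combined with $|\varphi|\le1$, this gives a weighted $L^4$-bound. The second half of the proof adapts the integration by parts behind the inequality $\int|\nabla\sqrt h|^4\le C\int|\nabla^2h|^2$ for $h\ge0$, see Lions and Villani \cite{LV}.

\begin{lemma}\label{lem_quartic}
We have
\[
\int_{\Gamma_t(\delta)\cap\{|\varphi|<1\}}\frac{|Z|^4}{\eps w^2}\,dx\le C\Big(E+\frac{\eps^2}m\Dc\Big).
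\]
\end{lemma}

\begin{proof}
By \eqref{eq_psi}, $Z\in H^1(\Omega)^d$. Using $W'(\varphi)=\psi''(\varphi)w$ and $\xi=\nabla\vartheta$, we compute
\[
\Div Z=-\mu+\frac{\psi''(\varphi)}\eps(w-\eps\xi\cdot\nabla\varphi),\qquad\partial_iZ_j-\partial_jZ_i=\frac{\psi''(\varphi)}\eps(\xi_iZ_j-\xi_jZ_i).
\]
Choose $\zeta\in C_0^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\Gamma_t(\delta)$ and $|\nabla\zeta|\le C$, and set $U:=\zeta Z$. As $U$ has compact support, $\|\nabla U\|^2=\|\Div U\|^2+\sum_{i<j}\|\partial_iU_j-\partial_jU_i\|^2$. Thus \eqref{eq_c1} and $\eps\le1$ imply
\begin{equation}\label{eq_divcurl}
\eps^2\|\nabla U\|^2+\|U\|^2\le C\big(\eps E+\eps^2\|\mu\|^2\big)=C\eps\Big(E+\frac{\eps^2}m\Dc\Big).
\end{equation}

For $\kappa\in(0,1)$ let $b:=1+\kappa-\varphi^2$ and $a:=(1+\kappa+\varphi^2)/b^2$. Then $\nabla(\varphi/b)=a\nabla\varphi$, $b^{-2}\le a\le3b^{-2}$, and $w\le Cb$. Hence
\begin{align*}
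\int_\Omega\frac{|U|^4}{b^2}\,dx&\le\int_\Omega a\zeta|U|^2U\cdot(\eps\nabla\varphi-w\xi)\,dx\\
&=-\int_\Omega\frac{\eps\varphi}b\Div\big(\zeta|U|^2U\big)+aw\zeta|U|^2U\cdot\xi\,dx\le C\int_\Omega\frac{|U|^2}b\big(\eps|\nabla U|+|U|\big)\,dx.
\end{align*}
The integrals are finite and the integration by parts is justified, since $b\ge\kappa$ and $U,\nabla\varphi\in H^1\hookrightarrow L^6$. By the Cauchy-Schwarz inequality, $\int_\Omega|U|^4b^{-2}\,dx$ is bounded by a constant times the left-hand side of \eqref{eq_divcurl}. We let $\kappa\to0$ and use monotone convergence and $1-\varphi^2\le Cw$.
\end{proof}

\subsection{The Stretching Term}

\begin{proposition}\label{prop_stretch}
With $F:=E+\eps^2/m$ we have $|S|\le C\big(F+\sqrt{\Dc F}\big)$.
\end{proposition}

\begin{proof}
Define
\[
\rho:=\Phi(\varphi),\qquad\Phi(s):=\max\big\{-\sqrt m,\min\{\eps\theta_0^{-1}(s),\sqrt m\}\big\},\qquad\Phi(\pm1):=\pm\sqrt m.
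\]
By \eqref{eq_profile}, $\Phi$ is constant near $\pm1$ and Lipschitz on $[-1,1]$. Thus $\rho\in H^1(\Omega)$, and with $A:=\{|\rho|<\sqrt m\}\subseteq\{|\varphi|<1\}$ we have
\begin{equation}\label{eq_gradrho}
\nabla\rho=\frac{\eps\nabla\varphi}w=\xi+\frac Zw\quad\text{a.e.\ in }A,\qquad\nabla\rho=0\quad\text{a.e.\ in }\Omega\setminus A.
\end{equation}
Moreover, $\theta_0^{-1}\in L^2(-1,1)$ by \eqref{eq_profile}. So \eqref{eq_c3} with $G=\Phi^2/m$ gives
\begin{equation}\label{eq_moment}
\frac1m\int_\Omega\rho^2e\,dx\le E+C\frac{\eps^2}m\le CF.
\end{equation}

We apply \eqref{eq_test} with $g=f\rho$. Its gradient is $\nabla g=f\xi+Y$ with $Y:=f(\nabla\rho-\xi)+\rho\nabla f$. Therefore
\begin{equation}\label{eq_S}
|S|\le C\int_\Omega|\mu||\rho||\nabla\varphi|+|Y|\Big(\frac{w|Z|}\eps+e_\xi\Big)+e_\xi+|\rho|\sqrt{e\,e_\xi}\,dx.
\end{equation}
Outside $A$ we have $|\xi|\le1=|\rho|/\sqrt m$. Hence \eqref{eq_gradrho}, Lemma~\ref{lem_xi}, and $m\le1$ yield
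\[
|Y|\le C\,\chi_{A\cap\Gamma_t(\delta)}\frac{|Z|}w+C\frac{|\rho|}{\sqrt m}.
\]
By \eqref{eq_c1} and \eqref{eq_c2},
\begin{align*}
\frac{|Z|}w\Big(\frac{w|Z|}\eps+e_\xi\Big)&=\frac{|Z|^2}\eps+(1-|\xi|^2)\frac{w|Z|}{2\eps}+\frac{|Z|^3}{2\eps w}\le3e_\xi+\frac{|Z|^3}{\eps w}&&\text{in }A,\\
\frac{|\rho|}{\sqrt m}\Big(\frac{w|Z|}\eps+e_\xi+\sqrt{e\,e_\xi}\Big)&\le C\frac{|\rho|}{\sqrt m}\sqrt{e\,e_\xi}\le C\Big(e_\xi+\frac{\rho^2e}m\Big)&&\text{in }\Omega.
\end{align*}
We insert these bounds into \eqref{eq_S} and use \eqref{eq_moment} and the Cauchy-Schwarz inequality:
\begin{align*}
|S|&\le CF+C\int_\Omega|\mu||\rho||\nabla\varphi|\,dx+C\int_{A\cap\Gamma_t(\delta)}\frac{|Z|^3}{\eps w}\,dx\\
&\le CF+C\sqrt{\Dc}\,\Big(\frac1m\int_\Omega\rho^2e\,dx\Big)^{1/2}+C\sqrt E\,\Big(\int_{A\cap\Gamma_t(\delta)}\frac{|Z|^4}{\eps w^2}\,dx\Big)^{1/2}.
\end{align*}
The claim now follows from \eqref{eq_moment}, Lemma~\ref{lem_quartic}, and $\eps^2\le m$.
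\end{proof}

\section{Evolution of the Bulk Error}\label{sec_bulk}

\begin{lemma}[\textbf{Bulk Error Inequality}]\label{lem_bulkevol}
For all $T\in[0,T_0]$,
\[
\Eb(T)\le\Eb(0)+C\int_0^T\Ec+\Eb+m^2+\|\ue\|\|\nabla\ue\|+\sqrt{\Dc E}\,dt.
\]
\end{lemma}

\begin{proof}
The function $\chi\vartheta=\vartheta_+$ is Lipschitz, with $\partial_t\vartheta_+=\chi\partial_t\vartheta$ and $\nabla\vartheta_+=\chi\xi$. In particular $\int_\Omega\chi\,\ve_\eps\cdot\xi\,dx=0$. Together with \eqref{eq_psit} and $\partial_t\vartheta+\ve_\eps\cdot\xi=\mat\vartheta+\ue\cdot\xi$, this shows that $\Eb$ is absolutely continuous and
\[
\frac d{dt}\Eb=\int_\Omega(\sigma\chi-\psi_\eps)(\mat\vartheta+\ue\cdot\xi)\,dx+\frac m\eps\int_\Omega(\mu-w\Div\xi)\,w\vartheta\,dx.
\]
By \eqref{eq_xi} and \eqref{eq_bulk}, the first term is at most $C(\Ec+\Eb+\|\ue\|\|\nabla\ue\|)$. By $w^2\le2\eps e$, \eqref{eq_c2}, and \eqref{eq_c4}, the second is at most
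\[
C\sqrt{m\Dc}\,\Big(\int_\Omega\vartheta^2e\,dx\Big)^{1/2}+Cm\int_\Omega|\vartheta|e\,dx\le C\big(\sqrt{\Dc E}+E+m^2\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th_stab} (Stability Estimate)}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{th_stab}]
Let $y:=\Ec+\Eb+\eps^2/m+m^2$. By \eqref{eq_energy}, $y$ is essentially bounded and $\|\nabla\ue\|^2+\Dc$ is integrable on $(0,T_0)$. We add the inequalities of Lemmas~\ref{lem_rel} and~\ref{lem_bulkevol}, and we estimate $K$ by Lemma~\ref{lem_curv} and $S$ by Proposition~\ref{prop_stretch}. For a.e.\ $T$ this gives
\begin{align*}
y(T)+\int_0^T\|\nabla\ue\|^2+\Dc\,dt&\le y(0)+C\int_0^Ty+\sqrt y\,\big(\|\nabla\ue\|+\sqrt{\Dc}\big)\,dt\\
&\le y(0)+C\int_0^Ty\,dt+\frac12\int_0^T\|\nabla\ue\|^2+\Dc\,dt.
\end{align*}
We absorb the last term on the left and apply Gronwall's inequality.
\end{proof}

\end{document}
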